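\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tcW}{\widetilde{\cW}}
\newcommand{\vare}{\varepsilon}
\newcommand{\uL}{u_{\mathrm{left}}}
\newcommand{\uR}{u_{\mathrm{right}}}
\newcommand{\vL}{v_{\mathrm{left}}}
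\newcommand{\vR}{v_{\mathrm{right}}}
\newcommand{\oV}{\overline{V}_{\!\xi}}
\newcommand{\tV}{\widetilde{V}_{\xi}}
\newcommand{\hmxi}{\widehat{m}_\xi^{(n)}}
\newcommand{\hrho}{\widehat{\varrho}_n}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\cD}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Lem}[Thm]{Lemma.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Thm]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Least squares for 2-type critical Galton--Watson processes\\[2mm]
with immigration: a short proof under second moments}
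\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
K\"ormendi and Pap found the limit laws of the conditional least squares
estimator of the offspring mean matrix, and of its spectral radius, for a
critical positively regular 2-type Galton--Watson process with immigration.
We give a short proof of their theorem which treats the nondegenerate and the
degenerate case together and requires two moments instead of eight.
It also gives the limit law of the estimated spectral radius in the degenerate
case.
\end{abstract}

\section{Introduction}

A branching process with immigration is an autoregression whose conditional
variance grows with the population, so conditional least squares (CLS) is a
natural way to estimate its means.
For a critical process with one type, Wei and Winnicki \cite{WW1,WW2} showed
that the rescaled population converges to a square-root diffusion and that the
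CLS estimator of the offspring mean converges at rate $n$.

With two types there is also a stable component, of smaller order than the
population, and its fluctuations govern the error of the estimated mean matrix.
Barczy, Isp\'any and Pap \cite{BIP} treated unstable INAR(2) models, and
Isp\'any, K\"ormendi and Pap \cite{IKP} treated doubly symmetric processes.
The general critical positively regular case is the main theorem of K\"ormendi
and Pap \cite[Theorem 3.1]{KP}; see also the thesis \cite{K}.
The three papers assume eighth moments, as does the recent work of Lu and
Isp\'any \cite{LI} on INAR(2) models.
In \cite[Remark 3.7]{KP} it is conjectured that fewer moments suffice.
(All our comparisons with \cite{KP} refer to its arXiv version.)

We prove that theorem under second moments, which are needed just to write down
the limits. Three things make the proof short.
\begin{enumerate}
\item One averaging identity, \eqref{average}, gives the limits of both the
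design matrix and the conditional covariance of the score, in both cases of the
theorem. It replaces the nine covariance limits checked in Sections 5 and 6 of
\cite{KP}, together with Lemmas B.2--B.5 there.
\item Powers of the critical component enter this identity only as slowly
varying weights, and are removed by summation by parts. Hence no mixed moments
of the two components have to be estimated, and one uniform integrability lemma
replaces the moment calculus of \cite[Appendix A]{KP}.
\item The regressors are normalized before the design matrix is inverted, and
the characteristic polynomial of the estimator is written in the eigenbasis of
the true mean matrix. No expansion of an adjugate or of a square root is needed.
\end{enumerate}

The coordinates $U_k$, $V_k$ and the six-dimensional martingale used below come
from \cite{IKP,KP}, as does the idea of solving a one-step recursion for a sum
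and then applying a diffusion approximation theorem.
Separate normalization of the stable and unstable regressors is standard in unit
root regression, see Sims, Stock and Watson \cite{SSW}.
Lemma \ref{averaging} is an elementary instance of stochastic averaging (compare
Kurtz \cite{Kur}), and its truncation step is the usual proof of the weak law
for martingale differences, see Hall and Heyde \cite[Chapter 2]{HH}.
The proof relies only on textbook results. In particular, it does not use the
functional limit theorem of Isp\'any and Pap \cite{IP} for the population.

Section \ref{prelim} sets up the model and Section \ref{results} states the
theorem. Section \ref{deco} reduces it to one joint convergence, which is proved
in Section \ref{proofjoint}. Appendix \ref{appUI} proves the uniform
integrability lemma, and Appendix \ref{appEK} states the diffusion approximation
theorem that we use.

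\section{Preliminaries on 2-type Galton--Watson models with immigration}
\label{prelim}

Let $X_k=(X_{k,1},X_{k,2})^\top$ be defined by $X_0=0$ and
\begin{equation}\label{GWI}
 X_k=\sum_{j=1}^{X_{k-1,1}}\xi_{k,j,1}+\sum_{j=1}^{X_{k-1,2}}\xi_{k,j,2}+\vare_k,
 \qquad k\in\NN .
\end{equation}
The $\ZZ_+^2$-valued vectors $\xi_{k,j,i}$ and $\vare_k$ are independent and
square integrable. The law of $\xi_{k,j,i}$ depends only on $i$ and has mean
$m_{\xi_i}$ and covariance matrix $V_{\xi_i}$. The $\vare_k$ have a common law
with mean $m_\vare\ne0$ and covariance matrix $V_\vare$.
We take the process to be critical and positively regular, that is,
\[
 m_\xi:=\begin{bmatrix}m_{\xi_1}&m_{\xi_2}\end{bmatrix}
 =\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix}
\]
with $\alpha,\delta\in[0,1)$, $\beta,\gamma>0$, $\alpha+\delta>0$ and
$\beta\gamma=(1-\alpha)(1-\delta)$.
These assumptions are in force throughout.

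The eigenvalues of $m_\xi$ are $1$ and $\lambda:=\alpha+\delta-1\in(-1,1)$.
We normalize the eigenvectors as in \cite{KP}:
\begin{align*}
 \uR&=\frac1{\beta+1-\alpha}\begin{bmatrix}\beta\\1-\alpha\end{bmatrix},&
 \uL&=\frac1{1-\lambda}\begin{bmatrix}\gamma+1-\delta\\ \beta+1-\alpha\end{bmatrix},\\
 \vR&=\frac1{1-\lambda}\begin{bmatrix}\alpha-1-\beta\\ \gamma+1-\delta\end{bmatrix},&
 \vL&=\frac1{\beta+1-\alpha}\begin{bmatrix}\alpha-1\\ \beta\end{bmatrix}.
\end{align*}
Both $\uR$ and $\uL$ have positive coordinates, and $\Pi:=[\,\uR\ \ \vR\,]$
satisfies
\[
 \Pi^{-1}=[\,\uL\ \ \vL\,]^\top,\qquad \Pi^{-1}m_\xi\Pi=\diag(1,\lambda).
\]
Put
\[
 a:=\langle\uL,m_\vare\rangle>0,\qquad
 \oV:=\sum_{i=1}^2(\uR)_i\,V_{\xi_i},\qquad
 \tV:=\sum_{i=1}^2(\vR)_i\,V_{\xi_i}.
\]

Let $\cW$ and $\tcW$ be independent standard Wiener processes in $\RR^2$, and
consider the equation
\begin{equation}\label{SDE}
 \dd\cM_t=(\cY_t^+)^{1/2}\,\oV^{1/2}\,\dd\cW_t,\qquad
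 \cY_t:=\langle\uL,\cM_t+tm_\vare\rangle .
\end{equation}
It has a pathwise unique strong solution for every initial value.
To see this, note that $\cY$ must solve the scalar equation
$\dd\cY_t=a\,\dd t+(\cY_t^+)^{1/2}\,\dd\langle\uL,\oV^{1/2}\cW_t\rangle$,
driven by a multiple (possibly zero) of a Wiener process.
That equation has a pathwise unique strong solution, which is nonnegative if
$\cY_0\geq0$ \cite[Chapter IV, Theorem 3.2 and Example 8.2]{IW}, and $\cM$ is
then an It\^o integral.

From now on $\cM_0=0$. Then, almost surely,
\begin{equation}\label{positive}
 \int_0^1\cY_t^2\,\dd t>\Bigl(\int_0^1\cY_t\,\dd t\Bigr)^2>0 .
\end{equation}
Indeed, $\cY$ is continuous, nonnegative and starts at $0$, so \eqref{positive}
can fail only if $\cY$ vanishes on $[0,1]$. On that event $\cM$ has no quadratic
variation on $[0,1]$, so almost surely on it $\cM_1=0$ and $\cY_1=a>0$.
Hence the event is null.

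\section{Main results}
\label{results}

A CLS estimator of $m_\xi$ minimizes $\sum_{k=1}^n\|X_k-mX_{k-1}-m_\vare\|^2$
over $m\in\RR^{2\times2}$. The normal equations are $mA_n=B_n$, where
\[
 A_n:=\sum_{k=1}^nX_{k-1}X_{k-1}^\top,\qquad
 B_n:=\sum_{k=1}^n(X_k-m_\vare)X_{k-1}^\top .
\]
On $\Omega_n:=\{\det A_n>0\}$ their unique solution is $\hmxi:=B_nA_n^{-1}$.
Let $\tOmega_n\subset\Omega_n$ be the event that $\hmxi$ has real eigenvalues,
and on $\tOmega_n$ let $\hrho$ be the larger one.
This is the estimator of the criticality parameter in \cite{KP}; the proof shows
that it equals the spectral radius of $\hmxi$ with probability tending to $1$.
Quantities defined on $\Omega_n$ or $\tOmega_n$ are set to zero elsewhere.

Define $\sigma_\xi,\sigma_\vare\geq0$ and $\mu\in\RR$ by
\[
 \sigma_\xi^2:=\frac{\langle\oV\vL,\vL\rangle}{1-\lambda^2},\qquad
 \sigma_\vare^2:=\frac{\langle V_\vare\vL,\vL\rangle}{1-\lambda^2},\qquad
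 \mu:=\frac{\langle\vL,m_\vare\rangle}{1-\lambda}.
\]
Unless stated otherwise, limits are taken as $n\to\infty$.

\begin{Thm}\label{main}
Under the assumptions of Section \ref{prelim}, let
$\sigma_\xi^2+\sigma_\vare^2+\mu^2>0$.
Then $\PP(\Omega_n)\to1$ and $\PP(\tOmega_n)\to1$.

If $\sigma_\xi>0$, then
\begin{align}
 n^{1/2}(\hmxi-m_\xi)&\distr
  \frac{\oV^{1/2}\int_0^1\cY_t\,\dd\tcW_t}{\sigma_\xi\int_0^1\cY_t\,\dd t}\,
  \vL^\top,\label{m1}\\
 n(\hrho-1)&\distr
  \frac{\int_0^1\cY_t\,\dd(\cY_t-at)}{\int_0^1\cY_t^2\,\dd t}.\label{r1}
\end{align}

If $\sigma_\xi=0$, then
\begin{align}
 \hmxi-m_\xi&\distr\cQ\,\vL^\top,\qquad
  \cQ:=\frac{\cI_3+\cI_4}{\cI_1+\cI_2},\label{m2}\\
 n(\hrho-1)&\distr
  \frac{\int_0^1\cY_t\,\dd(\cY_t-at)-\mu\langle\uL,\cQ\rangle\int_0^1\cY_t\,\dd t}
       {\int_0^1\cY_t^2\,\dd t},\label{r2}
\end{align}
where
\begin{align*}
 \cI_1&:=\mu^2\Bigl[\int_0^1\cY_t^2\,\dd t-\Bigl(\int_0^1\cY_t\,\dd t\Bigr)^2\Bigr],
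 \qquad \cI_2:=\sigma_\vare^2\int_0^1\cY_t^2\,\dd t,\\
 \cI_3&:=\mu\Bigl[\cM_1\int_0^1\cY_t^2\,\dd t
          -\int_0^1\cY_t\,\dd t\int_0^1\cY_t\,\dd\cM_t\Bigr],\\
 \cI_4&:=\sigma_\vare\int_0^1\cY_t^2\,\dd t\;\oV^{1/2}\int_0^1\cY_t^{1/2}\,\dd\tcW_t .
\end{align*}
\end{Thm}

\begin{Rem}
Theorem \ref{main} contains every assertion of \cite[Theorem 3.1]{KP}, with the
misprint described in Remark \ref{misprint} corrected.
Besides weakening the moment condition, it adds the existence of $\hrho$ and the
limit \eqref{r2} when $\sigma_\xi=0$. Thus $\hrho$ has rate $n$ even when
$\hmxi$ is inconsistent.
\proofend
\end{Rem}

\begin{Rem}\label{misprint}
In Theorems 3.1 and 4.2 of \cite{KP}, the integral against $\tcW$ in the
degenerate case is printed with integrand $\cY_t$, although Section 6 there
derives $\cY_t^{1/2}$, as we do. The two versions have different laws.
For example, let each offspring vector be uniform on $\{(0,0),(1,1)\}$ and let
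$\vare_1$ be uniform on $\{(2,0),(0,2)\}$.
Then $\lambda=\sigma_\xi=\mu=0$, $\sigma_\vare=\langle\oV\uL,\uL\rangle=1$ and
$a=2$, so $\EE\cY_t=2t$ and $\EE\cY_t^2=5t^2$.
Therefore $\EE\langle\uL,\cQ\rangle^2=\int_0^12t\,\dd t=1$, whereas the printed
formula would give $5/3$.
\proofend
\end{Rem}

\section{Decomposition of the process}
\label{deco}

Let $\cF_k:=\sigma(X_0,\dots,X_k)$ and
\[
 M_{k+1}:=X_{k+1}-m_\xi X_k-m_\vare,\qquad
 U_k:=\langle\uL,X_k\rangle\geq0,\qquad V_k:=\langle\vL,X_k\rangle .
\]
The vector $M_{k+1}$ is the sum \eqref{GWI} for $X_{k+1}$ with every summand
centered. So $\EE(M_{k+1}\,|\,\cF_k)=0$ and, since $X_k=U_k\uR+V_k\vR$,
\begin{equation}\label{cov}
 \EE(M_{k+1}M_{k+1}^\top\,|\,\cF_k)
 =X_{k,1}V_{\xi_1}+X_{k,2}V_{\xi_2}+V_\vare=U_k\oV+V_k\tV+V_\vare .
\end{equation}
If $\sigma_\xi=0$, then $\langle V_{\xi_i}\vL,\vL\rangle=0$ for $i=1,2$, because
$\uR$ has positive coordinates. In that case, almost surely,
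\begin{equation}\label{degenerate}
 \langle\vL,M_k\rangle=\langle\vL,\vare_k-m_\vare\rangle .
\end{equation}

To treat the two cases together, define a scale $s_n$, a function $q$ and the
number $\nu=\lim\mu/s_n$ by
\[
 \bigl(s_n,\ q(y),\ \nu\bigr):=
 \begin{cases}
  \bigl(n^{1/2},\ \sigma_\xi^2y,\ 0\bigr)&\text{if }\sigma_\xi>0,\\
  \bigl(1,\ \sigma_\vare^2,\ \mu\bigr)&\text{if }\sigma_\xi=0 .
 \end{cases}
\]
Suppressing the dependence on $n$, put
\[
 y_k:=\frac{U_k}n,\qquad z_k:=\frac{V_k-\mu}{s_n},\qquad
 \psi_k:=\begin{bmatrix}1\\y_k\\z_k\end{bmatrix},\qquad
 \Gamma(y):=\begin{bmatrix}1&y&0\\y&y^2&0\\0&0&q(y)\end{bmatrix}.
\]
As $\uL$ and $\vL$ are left eigenvectors of $m_\xi$,
\begin{equation}\label{rec}
 y_{k+1}=y_k+\frac{a+\langle\uL,M_{k+1}\rangle}n,\qquad
 z_{k+1}=\lambda z_k+\frac{\langle\vL,M_{k+1}\rangle}{s_n}.
\end{equation}
So $y_k$ moves slowly, while $z_k$ is a stable autoregression. The matrix
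$\Gamma(y_k)$ will turn out to be the local time average of $\psi_k\psi_k^\top$.
Finally, let
\[
 \cN_t:=\int_0^t\cY_s\,\dd\cM_s,\qquad
 \cP_t:=\oV^{1/2}\int_0^t\bigl(\cY_s\,q(\cY_s)\bigr)^{1/2}\,\dd\tcW_s .
\]

\begin{Thm}\label{joint}
We have, jointly,
\[
 G_n:=\frac1n\sum_{k=0}^{n-1}\psi_k\psi_k^\top\distr\int_0^1\Gamma(\cY_t)\,\dd t,
 \qquad
 H_n:=\frac1n\sum_{k=0}^{n-1}M_{k+1}\psi_k^\top
 \distr\begin{bmatrix}\cM_1&\cN_1&\cP_1\end{bmatrix}.
\]
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
\emph{Existence of $\hmxi$.}
We have $X_k=\Pi\Delta_nJ_n\psi_k$ with
\[
 \Delta_n:=\diag(n,s_n),\qquad
 J_n:=\begin{bmatrix}0&1&0\\ \mu/s_n&0&1\end{bmatrix}.
\]
Hence
\begin{equation}\label{normal}
 A_n=n\,\Pi\Delta_n(J_nG_nJ_n^\top)\Delta_n\Pi^\top,\qquad
 B_n-m_\xi A_n=n\,(H_nJ_n^\top)\Delta_n\Pi^\top .
\end{equation}
By Theorem \ref{joint}, $(J_nG_nJ_n^\top,H_nJ_n^\top)\distr(\cA,\cD)$, where
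\[
 \cA:=\begin{bmatrix}\int_0^1\cY_t^2\,\dd t&\nu\int_0^1\cY_t\,\dd t\\[1mm]
       \nu\int_0^1\cY_t\,\dd t&\nu^2+\int_0^1q(\cY_t)\,\dd t\end{bmatrix},\qquad
 \cD:=\begin{bmatrix}\cN_1&\nu\cM_1+\cP_1\end{bmatrix}.
\]
The determinant of $\cA$ is
$\sigma_\xi^2\int_0^1\cY_t^2\,\dd t\int_0^1\cY_t\,\dd t$ if $\sigma_\xi>0$, and
$\cI_1+\cI_2$ if $\sigma_\xi=0$. By \eqref{positive} it is almost surely
positive. The portmanteau theorem gives $\PP(\Omega_n)\to1$, and \eqref{normal}
and the continuous mapping theorem give
\begin{equation}\label{L}
 L_n:=(\hmxi-m_\xi)\Pi\Delta_n=H_nJ_n^\top(J_nG_nJ_n^\top)^{-1}
 \distr\cD\cA^{-1}=:\cL .
\end{equation}

\emph{The mean matrix.}
Denote the columns of $L_n$ by $L_{n,1},L_{n,2}$ and those of $\cL$ by
$\cL_1,\cL_2$. By \eqref{L},
\[
 s_n(\hmxi-m_\xi)=\frac{s_n}n\,L_{n,1}\uL^\top+L_{n,2}\vL^\top\distr\cL_2\vL^\top .
\]
Solving $\cL\cA=\cD$, we find
\begin{equation}\label{columns}
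 \cL_2=\frac{(\nu\cM_1+\cP_1)\int_0^1\cY_t^2\,\dd t-\nu\cN_1\int_0^1\cY_t\,\dd t}
            {\det\cA},\qquad
 \cL_1=\frac{\cN_1-\nu\cL_2\int_0^1\cY_t\,\dd t}{\int_0^1\cY_t^2\,\dd t}.
\end{equation}
The two choices of $(s_n,q,\nu)$ now give \eqref{m1} and \eqref{m2}.

\emph{The criticality parameter.}
The matrix $\hmxi$ is similar to
\[
 \Pi^{-1}\hmxi\Pi=\begin{bmatrix}1+e_{11}&e_{12}\\e_{21}&\lambda+e_{22}\end{bmatrix},
 \qquad
 (e_{ij}):=\begin{bmatrix}
  \uL^\top L_{n,1}/n&\uL^\top L_{n,2}/s_n\\[1mm]
  \vL^\top L_{n,1}/n&\vL^\top L_{n,2}/s_n\end{bmatrix}.
\]
In both cases $\vL^\top L_n/s_n\stoch0$. For $\sigma_\xi>0$ this holds because
$s_n\to\infty$. For $\sigma_\xi=0$ it holds because $\vL^\top\oV^{1/2}=0$, which
makes $\vL^\top\cD$ and hence $\vL^\top\cL$ vanish.
It follows that $e_{11}$, $e_{22}$ and $ne_{12}e_{21}$ tend to $0$ in
probability. So the coefficients of the characteristic polynomial
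\[
 (x-1-e_{11})(x-\lambda-e_{22})-e_{12}e_{21}
\]
converge in probability to those of $(x-1)(x-\lambda)$, whose discriminant is
positive. Thus $\PP(\tOmega_n)\to1$, $\hrho\stoch1$, and the other eigenvalue
tends to $\lambda$ in probability. Since $\hrho$ is a root, with probability
tending to $1$ we have
\[
 n(\hrho-1)=\uL^\top L_{n,1}+\frac{ne_{12}e_{21}}{\hrho-\lambda-e_{22}},
\]
and the right side converges in distribution to $\uL^\top\cL_1$.
As $\uL^\top\cN_1=\int_0^1\cY_t\,\dd(\cY_t-at)$, formula \eqref{columns} gives
\eqref{r1} and \eqref{r2}.
\proofend

\section{Proof of Theorem \ref{joint}}
\label{proofjoint}

Fix an arbitrary $T\in\NN$. An \emph{array} $(h_k)$ is a family of random
variables $h_k=h_{n,k}$ indexed by $n\in\NN$ and $0\leq k\leq nT$. It is
\emph{adapted} if each $h_k$ is $\cF_k$-measurable. Uniform integrability (UI)
refers to the whole family, and $\max_k$ is taken over $k\leq nT$ for fixed $n$.
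Every UI array satisfies
\begin{equation}\label{max}
 n^{-1}\EE\max_k|h_k|\to0,
\end{equation}
since for each $K>0$ the left side is at most
$K/n+(T+1)\sup_{n,k}\EE(|h_k|\one_{\{|h_k|>K\}})$.

For scalar or matrix arrays we write
\[
 g_k\approx h_k\qquad\text{if}\qquad
 \max_{m\leq nT}\Bigl\|\frac1n\sum_{k=0}^{m-1}(g_k-h_k)\Bigr\|\stoch0 .
\]
By Markov's inequality,
\begin{equation}\label{small}
 g_kh_k\approx0\qquad\text{whenever}\qquad
 \max_k|g_k|\stoch0\quad\text{and}\quad\sup_{n,k}\EE|h_k|<\infty .
\end{equation}

Lemma \ref{UI} shows that $(z_k^2)$ is UI and that
\begin{equation}\label{slow}
 \sup_n\EE\max_ky_k^2<\infty,\qquad\max_k|y_{k+1}-y_k|\stoch0,\qquad
 n^{-1}\max_k|V_k|\stoch0 .
\end{equation}
In particular, \eqref{cov} becomes
\begin{equation}\label{R}
 n^{-1}\EE(M_{k+1}M_{k+1}^\top\,|\,\cF_k)=y_k\oV+R_k,\qquad
 \max_k\|R_k\|\stoch0 .
\end{equation}

\begin{Lem}\label{averaging}
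If $(h_k)$ is an adapted UI array and $f$ is a polynomial, then
\[
 f(y_k)\,h_k\approx f(y_k)\EE(h_{k+1}\,|\,\cF_k).
\]
\end{Lem}

\noindent\textbf{Proof.}
Put $w_k:=f(y_k)$. By \eqref{slow}, $\max_k|w_k|$ is bounded in probability and
$\max_k|w_{k+1}-w_k|\stoch0$. Summation by parts gives
\[
 \sum_{k=0}^{m-1}w_k(h_{k+1}-h_k)
 =w_mh_m-w_0h_0-\sum_{k=0}^{m-1}(w_{k+1}-w_k)h_{k+1},
\]
so $w_kh_k\approx w_kh_{k+1}$ by \eqref{max} and \eqref{small}.

It remains to prove $w_kd_{k+1}\approx0$ for
$d_{k+1}:=h_{k+1}-\EE(h_{k+1}\,|\,\cF_k)$.
Replacing $w_k$ by $w_k\one_{\{|w_k|\leq r\}}$ changes nothing outside an event
whose probability is small for large $r$, uniformly in $n$. So we may assume
$|w_k|\leq r$. Split $h_{k+1}$ according to whether $|h_{k+1}|\leq K$. Applying
Doob's $L^2$ inequality to the bounded part and the triangle inequality to the
rest, we get
\[
 \EE\max_{m\leq nT}\Bigl|\frac1n\sum_{k=0}^{m-1}w_kd_{k+1}\Bigr|
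 \leq2rK\sqrt{T/n}+2rT\sup_{n,k}\EE\bigl(|h_k|\one_{\{|h_k|>K\}}\bigr).
\]
Let $n\to\infty$ and then $K\to\infty$.
\proofend

\medskip
\noindent\textbf{Proof of Theorem \ref{joint}.}
By \eqref{rec},
\[
 \EE(z_{k+1}\,|\,\cF_k)=\lambda z_k,\qquad
 \EE(z_{k+1}^2\,|\,\cF_k)=\lambda^2z_k^2+(1-\lambda^2)q(y_k)+\theta_k .
\]
Here $\theta_k=\langle R_k\vL,\vL\rangle$ if $\sigma_\xi>0$, by \eqref{R}, and
$\theta_k=0$ if $\sigma_\xi=0$, by \eqref{degenerate}. In either case
$\max_k|\theta_k|\stoch0$.
Since $|\lambda|<1$, Lemma \ref{averaging} with $h_k=z_k$ and with $h_k=z_k^2$
yields $f(y_k)z_k\approx0$ and $f(y_k)z_k^2\approx f(y_k)q(y_k)$ for every
polynomial $f$. Comparing entries, we obtain
\begin{equation}\label{average}
 f(y_k)\,\psi_k\psi_k^\top\approx f(y_k)\,\Gamma(y_k)
 \qquad\text{for every polynomial }f .
\end{equation}

We apply Theorem \ref{EK} in $(\RR^2)^3$. With $\otimes$ denoting the Kronecker
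product, let
\[
 \eta_{k+1}:=n^{-1/2}\,\psi_k\otimes M_{k+1},\qquad
 b:=\begin{bmatrix}m_\vare\\0\\0\end{bmatrix},\qquad
 \Sigma(x):=y^{1/2}\begin{bmatrix}1&0\\y&0\\0&q(y)^{1/2}\end{bmatrix}
            \otimes\oV^{1/2},
\]
where $x=(x_1,x_2,x_3)$ and $y=\langle\uL,x_1\rangle^+$.
Consider the equation $\dd\cZ_t=b\,\dd t+\Sigma(\cZ_t)\,\dd\cB_t$ with
$\cB=(\cW,\tcW)$. Its first block is \eqref{SDE}, written for $\cM_t+tm_\vare$,
and the other two blocks are It\^o integrals of functions of the first.
So it has a pathwise unique strong solution for every initial value, and the
solution starting at $0$ is $\cZ_t=(\cM_t+tm_\vare,\cN_t,\cP_t)$.

The $\eta_k$ are martingale differences, as $\psi_k$ and $M_{k+1}$ are square
integrable. Let $Z_k:=kb/n+n^{-1/2}\sum_{j=1}^k\eta_j$. By \eqref{rec}, the inner
product of $\uL$ with the first block of $Z_k$ is exactly $y_k$.
Using \eqref{R}, then \eqref{small} to discard $R_k$, and \eqref{average} with
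$f(y)=y$, we get
\[
 \EE(\eta_{k+1}\eta_{k+1}^\top\,|\,\cF_k)
 =\psi_k\psi_k^\top\otimes(y_k\oV+R_k)
 \approx y_k\Gamma(y_k)\otimes\oV=\Sigma(Z_k)\Sigma(Z_k)^\top .
\]
This is condition (i) of Theorem \ref{EK}. Condition (ii) follows from Lemma
\ref{UI}, because $\|\eta_{k+1}\|^2=n^{-1}\|\psi_k\|^2\|M_{k+1}\|^2$ and
$y_k\leq\|\uL\|\,\|Z_k\|$. Hence $(Z_\nt)_{t\geq0}\distr\cZ$.

The map $x\mapsto\bigl(\int_0^1\Gamma(\langle\uL,x_1(t)\rangle)\,\dd t,\ x(1)-b\bigr)$
on the Skorokhod space is continuous at continuous paths. Therefore
\[
 \Bigl(\frac1n\sum_{k=0}^{n-1}\Gamma(y_k),\ Z_n-b\Bigr)
 \distr\Bigl(\int_0^1\Gamma(\cY_t)\,\dd t,\ (\cM_1,\cN_1,\cP_1)\Bigr).
\]
The blocks of $Z_n-b$ are the columns of $H_n$, and
$G_n-n^{-1}\sum_{k=0}^{n-1}\Gamma(y_k)\stoch0$ by \eqref{average} with $f=1$.
\proofend

\appendix
\vspace*{6mm}
\noindent{\bfseries\Large Appendices}

\section{Uniform integrability}
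\label{appUI}

Recall that UI is preserved under domination, under conditional expectation, and
under linear combinations whose coefficients have uniformly bounded absolute sum.

\begin{Lem}\label{UI}
For every $T\in\NN$ and $r>0$, the arrays
\[
 (z_k^2)\qquad\text{and}\qquad
 \bigl(n^{-1}\|\psi_k\|^2\|M_{k+1}\|^2\one_{\{y_k\leq r\}}\bigr)
\]
are UI, and \eqref{slow} holds.
\end{Lem}

\noindent\textbf{Proof.}
Constants $C$ do not depend on $n$ or $k$.
Since $\uL$ has positive coordinates, $X_{k,i}\leq CU_k$.
By \eqref{rec}, $\EE U_k=ak$, so $\EE\|M_k\|^2\leq Ck$ by \eqref{cov}.
Doob's inequality gives the first part of \eqref{slow}:
\[
 \EE\max_ky_k^2\leq2a^2T^2+8n^{-2}\sum_{k=1}^{nT}\EE\langle\uL,M_k\rangle^2\leq C .
\]

Let $S_i(N):=\sum_{j=1}^N(\xi_{1,j,i}-m_{\xi_i})$. By the central limit theorem,
the nonnegative variables $\|S_i(N)\|^2/(1+N)$ converge in distribution as
$N\to\infty$. Their means converge to the trace of $V_{\xi_i}$, which is the mean
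of the limit. Hence they are UI \cite[Theorem 3.6]{Bil}.
Given $\cF_k$, on the event $X_k=(N_1,N_2)^\top$, the vector $M_{k+1}$ has the law
of $S_1(N_1)+S_2(N_2)+\vare_1-m_\vare$. So the conditional law of
$\kappa_{k+1}:=\|M_{k+1}\|^2/(1+U_k)$ is stochastically dominated by the law of
\[
 C\Bigl(\frac{\|S_1(N_1)\|^2}{1+N_1}+\frac{\|S_2(N_2)\|^2}{1+N_2}
        +\|\vare_1-m_\vare\|^2\Bigr).
\]
These variables, indexed by $(N_1,N_2)\in\ZZ_+^2$, are UI. Thus there is a
deterministic function $\omega$, with $\omega(K)\to0$ as $K\to\infty$, such that
$\EE(\kappa_{k+1}\one_{\{\kappa_{k+1}>K\}}\,|\,\cF_k)\leq\omega(K)$ for all $k$.
For a nonnegative adapted array $(g_k)$ and any event $F$, this gives
\[
 \EE(g_k\kappa_{k+1}\one_F)\leq K\EE(g_k\one_F)+\omega(K)\EE g_k .
\]
Consequently, for such arrays,
\begin{equation}\label{product}
 (g_k)\text{ is UI}\quad\Longrightarrow\quad(g_k\kappa_{k+1})\text{ is UI}.
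\end{equation}

We use \eqref{product} twice. First take $g_k=n^{-1}+y_k$, which is bounded in
$L^2$. This shows that $(n^{-1}\|M_{k+1}\|^2)$ is UI.
Put $\zeta_0:=z_0=-\mu/s_n$ and $\zeta_k:=\langle\vL,M_k\rangle/s_n$ for $k\geq1$.
Then $(\zeta_k^2)$ is UI: for $\sigma_\xi>0$ by what we have just shown, and for
$\sigma_\xi=0$ by \eqref{degenerate}. By \eqref{rec} and the Cauchy--Schwarz
inequality,
\[
 z_k^2=\Bigl(\sum_{j=0}^k\lambda^{k-j}\zeta_j\Bigr)^2
 \leq\frac1{1-|\lambda|}\sum_{j=0}^k|\lambda|^{k-j}\zeta_j^2,
\]
so $(z_k^2)$ is UI. Next take
\[
 g_k=(n^{-1}+y_k)\|\psi_k\|^2\one_{\{y_k\leq r\}}\leq(1+r)(1+r^2+z_k^2).
\]
Then $(g_k\kappa_{k+1})$ is the second array of the lemma, which is therefore UI.

Finally, \eqref{max} gives $n^{-1}\max_k\|M_{k+1}\|\stoch0$ and
$n^{-1/2}\max_k|z_k|\stoch0$. The last two parts of \eqref{slow} now follow from
\eqref{rec} and from $|V_k|\leq|\mu|+n^{1/2}|z_k|$.
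\proofend

\section{Convergence of random step processes}
\label{appEK}

The following is the diffusion approximation theorem of Ethier and Kurtz
\cite[Chapter 7, Theorem 4.1]{EK}, specialized to discrete time and constant
drift. We use the notation of Section \ref{proofjoint}.

\begin{Thm}\label{EK}
Let $b\in\RR^d$, let $\Sigma:\RR^d\to\RR^{d\times p}$ be continuous, and let
$\cB$ be a standard Wiener process in $\RR^p$. Suppose that
$\dd\cZ_t=b\,\dd t+\Sigma(\cZ_t)\,\dd\cB_t$ has a pathwise unique strong solution
for every initial value, and let $\cZ$ be the solution starting at $0$.
For each $n$, let $\eta_k=\eta_{n,k}$, $k\in\NN$, be $\RR^d$-valued martingale
differences for a filtration $(\cF_k)$, and put
$Z_k:=kb/n+n^{-1/2}\sum_{j=1}^k\eta_j$. Suppose that for all $T\in\NN$ and $r>0$,
\begin{enumerate}
\item[\textup{(i)}]
 $\EE(\eta_{k+1}\eta_{k+1}^\top\,|\,\cF_k)\approx\Sigma(Z_k)\Sigma(Z_k)^\top$,
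\item[\textup{(ii)}]
 the array $\bigl(\|\eta_{k+1}\|^2\one_{\{\|Z_k\|\leq r\}}\bigr)$ is UI.
\end{enumerate}
Then $(Z_\nt)_{t\geq0}\distr\cZ$ in the Skorokhod space.
\end{Thm}

For comparison with \cite{EK}, we match the hypotheses.
The assumption on the equation makes its martingale problem well posed.
By (ii), $Z_\nt-\nt b/n$ is a locally square integrable martingale, with
predictable covariation
$C_n(t):=n^{-1}\sum_{k<\nt}\EE(\eta_{k+1}\eta_{k+1}^\top\,|\,\cF_k)$.
The drift $\nt b/n$ is deterministic and converges uniformly to $tb$.
Let $\tau$ be the first time $t$ at which $\|Z_\nt\|\geq r$.
The remaining requirements of \cite{EK} concern the interval $[0,T\wedge\tau]$.
First, the largest jump of $Z_\nt$ must tend to $0$ in $L^2$, and that of $C_n$
in $L^1$. This follows from \eqref{max}, applied to the array in (ii) and to its
conditional expectations.
Second, $C_n(t)-\int_0^t(\Sigma\Sigma^\top)(Z_{\lfloor ns\rfloor})\,\dd s$ must
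tend to $0$ uniformly in probability. This follows from (i), since on that
interval the integral differs from $n^{-1}\sum_{k<\nt}(\Sigma\Sigma^\top)(Z_k)$
by at most $n^{-1}\sup_{\|x\|\leq r}\|(\Sigma\Sigma^\top)(x)\|$.

\end{document}
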